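# Sharp tracking rates for first-order methods in time-varying convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strongly convex objective with condition number $\kappa$ is sampled with period $h$. Its minimizer has $p$-th derivative bounded by $\sigma$, and $\tau$ gradients may be evaluated per sample. We determine the best dimension-free asymptotic tracking error of deterministic methods, up to a factor polynomial in $p$. If the Hessian is Lipschitz in space and time and $h$ is small, then for $p\ge2$ and large $\kappa$ this error is
$$\Big(\frac{p\sqrt\kappa}{2\pi\tau}\Big)^p\sigma h^p .$$
Without such regularity, and with one gradient per sample, it is $(p\kappa/2\pi)^p\sigma h^p$. The upper bounds come from globally convergent, Hessian-free prediction–correction methods that work with any number of correction steps. The lower bounds hold for all deterministic first-order methods.

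## 1. Problem, prior work and results

### 1.1 Setting

Fix $0<m<L$, integers $p,\tau\ge1$, and $\sigma,h>0$. For $f:\mathbb R^n\times[0,\infty)\to\mathbb R$ write
$$x^*(t)=\arg\min_x f(x;t),\quad f_k=f(\cdot\,;kh),\quad x_k^*=x^*(kh),\quad \kappa=L/m,\quad \delta=\sigma h^p .$$
We use two classes of objectives, each containing all dimensions $n$.

* **The general class $\mathcal G$.** Each $f(\cdot;t)$ is $m$-strongly convex with $L$-Lipschitz gradient, and $(x^*)^{(p-1)}$ exists and is $\sigma$-Lipschitz.
* **The smooth class $\mathcal S\subset\mathcal G$.** In addition, $\nabla_xf$ is continuously differentiable, and for fixed $C_0>0$ and $C_1,C_2\ge0$,
$$\|\nabla_{tx}f\|\le C_0,\qquad \|\nabla_{xx}f(x;t)-\nabla_{xx}f(x';t')\|\le C_1\|x-x'\|+C_2|t-t'| .$$

Assumptions 1–2 of Simonetto, Mokhtari, Koppel, Leus and Ribeiro [1] imply $f\in\mathcal S$ with $p=2$ and $\sigma=C_0^2C_1/m^3+2C_0C_2/m^2+C_3/m$, where $C_3$ bounds $\|\nabla_{ttx}f\|$. This follows by differentiating $\nabla_xf(x^*(t);t)=0$ twice.

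A *method* is a deterministic procedure that, in round $k=0,1,\dots$, queries the value and gradient of $f_k$ at up to $\tau$ adaptively chosen points and then outputs $x_k$. The minimax tracking error of a class $\mathcal C$ is
$$\mathcal E(\mathcal C)=\inf_{\text{methods}}\ \sup_{R>0}\ \limsup_{k\to\infty}\ \sup\Big\{\|x_k-x_k^*\|:\ f\in\mathcal C,\ \max_{0\le j<p}\|(x^*)^{(j)}(0)\|\le R\Big\}.$$

### 1.2 Best previous results

**Upper bounds.** Theorem 1 of [1] gives error $O((\kappa/\tau)\sigma h^2)$ for small $h$. Each round uses $\tau$ gradient steps, an inverse Hessian and $\nabla_{tx}f$. Lin et al. [2] obtained $O(h^2)$ without Hessians. Bastianello, Carli and Simonetto [3] obtained $O(h^p)$ when the Hessian does not depend on time.

The strongest general bound I know is for the method SHARP of Kamijima, Marumo and Takeda [4]. If the correction phase contracts the error by a factor $\gamma<1/(2^p-1)$, its asymptotic prediction error is at most
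$$\frac{\sigma h^p}{1-(2^p-1)\gamma}.$$
They meet this condition with order $\sqrt\kappa\,(p+\log\kappa)$ gradients per round. Their theorem does not apply to weaker correctors.

Lin, Hou and Zeng [5] study sparse extrapolation. I have not had access to their text. Since spreading out the extrapolation nodes can relax SHARP's condition, I do not claim the order $h^p$ with few corrections, by itself, as new.

**Lower bounds.** For $p=\tau=1$, Madden, Becker and Dall'Anese [6] prove the lower bound $(\sqrt\kappa-1)\sigma h/2$ for methods that stay in the span of their gradients. They match it up to a constant with a method that re-queries old objectives. The internal-model literature ([7] and references there) bounds the convergence rate of linear time-invariant methods when the variation follows a known recurrence exactly. I know of no lower bound on the tracking error of general first-order methods for $p\ge2$ that captures the dependence on $\kappa$, $\tau$ and $p$.

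### 1.3 New results

All our bounds are expressed through one function:
$$\Psi_p(s)=\max_{0<\alpha\le1}\Big(\frac e{\pi\alpha}\Big)^pe^{-s/\alpha}=\begin{cases}\big(p/(\pi s)\big)^p,&0<s\le p,\\[2pt] (e/\pi)^p\,e^{-s},&s\ge p.\end{cases}$$

Define $\gamma_\tau=(1+\mathsf A_\tau/\kappa)^{-1/2}$ and $s_\tau=\log(1/\gamma_\tau)$, where
$$\mathsf A_0=0,\qquad \mathsf A_{j+1}=\frac{(1+1/\kappa)\mathsf A_j+2+2\sqrt{(1+\mathsf A_j)(1+\mathsf A_j/\kappa)}}{(1-1/\kappa)^2}.$$
The number $\gamma_\tau$ is the best contraction that $\tau$ gradients achieve on a static problem [8, 9]. In particular $\gamma_1=(\kappa-1)/(\kappa+1)$.

**Theorem 1 (general class).** For all $p,\tau\ge1$, all $\kappa>1$ and every $h>0$,
$$\Psi_p(s_\tau)\,\sigma h^p\ \le\ \mathcal E(\mathcal G)\ \le\ 5p\,\Psi_p(s_\tau)\,\sigma h^p .$$
If the output must be produced before the queries of round $k$ (the prediction error used in [4]), both bounds hold after multiplication by $1/\gamma_\tau$.

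Next, put $q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$ and $\theta=\log(1/q)$.

**Theorem 2 (smooth class).** Let $p\ge2$, $\tau\ge1$ and $\kappa>1$. There is $h_0>0$, depending only on $m,L,C_0,C_1,C_2,\sigma,p,\tau$, such that for $h\le h_0$,
$$\tfrac q2\,\Psi_p(\tau\theta)\,\sigma h^p\ \le\ \mathcal E(\mathcal S)\ \le\ 25p^{3/2}\,\Psi_p(\tau\theta)\,\sigma h^p .$$
The lower bound already holds for quadratics with constant Hessian. It remains true if each query may address $f(\cdot;t)$ at any past or future time and also returns $\nabla_{tx}f$.

For $\kappa\ge4$ we have $q\ge1/3$, so both gaps are then independent of $\kappa$ and $\tau$. Also $s_1\ge2/\kappa$ and $\theta\ge2/\sqrt\kappa$, with asymptotic equality as $\kappa\to\infty$. This gives the formulas in the abstract and the following comparisons.

* Under the assumptions of [1], the error is at most $8(\kappa/\tau^2)\sigma h^2$ for small $h$, from any starting point. This improves the order $\kappa/\tau$ of [1] while using neither Hessians nor time derivatives.
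* With one gradient per round, no analysis that uses only the properties defining $\mathcal G$ can beat the order $\kappa^p$. This covers every analysis based only on $\sigma$ and the contraction factor of a gradient step. Theorem 2 achieves $\kappa^{p/2}$.
* The growth $p^p$ is unavoidable, and the constant $1/(2\pi)$ inside the $p$-th power is exact.
* For correctors with $s_\tau\ge p$, the optimal prediction constant is $(e/\pi)^p$ up to the factor $5p$. It decays exponentially in $p$, whereas the constant in [4] is at least 1. For small $p$ and such strong correctors, the numerical constant of [4] can be smaller than ours.

Randomized methods and second-order oracles, such as the Newton corrector of [1], are outside the scope of the lower bounds.

### 1.4 Quoted results

**(F1)** (Taylor–Drori [8, Theorem 3].) For any $m$-strongly convex function with $L$-Lipschitz gradient, the method ITEM uses $\tau$ gradients to map any $y$ to a point $x$ with $\|x-x^*\|\le\gamma_\tau\|y-x^*\|$. Its iterates lie in $y$ plus the span of the gradients already seen.

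**(F2)** (Drori–Taylor [9], the zero-chain function behind Corollary 4; see their Theorem 3 and Corollary 1.) There is an $m$-strongly convex $g:\mathbb R^{\tau+1}\to\mathbb R$ with $L$-Lipschitz gradient such that, in a suitable orthonormal basis,
$$x\in\operatorname{span}(e_1,\dots,e_{i-1})\ \Rightarrow\ \nabla g(x)\in\operatorname{span}(e_1,\dots,e_i)\qquad(1\le i\le\tau),$$
and whose minimizer $w$ satisfies $\|w\|\le1$ and $w_{\tau+1}\ge\gamma_\tau$.

Running ITEM on $g$ from $0$ shows that both inequalities in (F2) are equalities.

**(F3)** ([10, §4.4].) The discrete-time filtering Riccati equation has a positive semidefinite solution if the system is observable and both noise covariances are positive definite.

Theorem 2 does not use (F1) or (F2).

## 2. A predictor for an arbitrary contraction

The predictor is a fading-memory Kalman filter, which we analyse deterministically with an ellipsoidal error bound in the spirit of Schweppe [11]. Kalman filtering also motivates [1], and it is used for stochastic time-varying problems in [12].

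### 2.1 The gain

Let $J$ be the $p\times p$ shift matrix, with $Je_1=0$ and $Je_{j+1}=e_j$. Let $F=e^J$. For $r,\nu>0$ put
$$F_r=e^rF,\qquad Q=\int_0^1e^{2ru}\,e^{uJ}e_pe_p^\top e^{uJ^\top}du .$$
The entries of $e^{uJ}e_p$ are linearly independent monomials, so $Q\succ0$. The pair $(e_1^\top,F_r)$ is observable, because a polynomial of degree less than $p$ is determined by $p$ values. By (F3) there is a solution $P$ of
$$P=F_rP^+F_r^\top+Q,\qquad P^+=P-\frac{Pe_1e_1^\top P}{P_{11}+\nu}.\tag{1}$$
It satisfies $P\succeq Q\succ0$ and $(P^+)^{-1}=P^{-1}+e_1e_1^\top/\nu$.

**Lemma 1.** For every $s>0$ one can choose $r,\nu>0$ such that
$$1+P_{11}/\nu\le e^{2s}\qquad\text{and}\qquad e^{-s}\sqrt{P_{11}/(2r)}\le5p\,\Psi_p(s).\tag{2}$$

*Proof.* We start from the classical spectral factorization identity. Let $S=P_{11}+\nu$ and $v=F_rPe_1/S$, so that (1) reads
$$Q=P-F_rPF_r^\top+Svv^\top .$$
For $z=e^{i\omega}$ let $M=zI-F_r$, which is invertible. Expanding $P=(M+F_r)P(M+F_r)^*$ gives
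$$Q=MPM^*+MPF_r^\top+F_rPM^*+Svv^\top .$$
Multiply by $e_1^\top M^{-1}$ on the left and by its adjoint on the right. With $\Phi(\omega)=e_1^\top M^{-1}QM^{-*}e_1$, we get
$$\nu+\Phi(\omega)=S\,|1+e_1^\top M^{-1}v|^2=S\,\frac{|\det(zI-F_r+ve_1^\top)|^2}{|z-e^r|^{2p}}.$$

Write $\operatorname{av}$ for the average over $\omega\in[-\pi,\pi]$. The determinant is a monic polynomial in $z$, so by Jensen's formula the average of its log-modulus is nonnegative. Also $\operatorname{av}\log|z-e^r|=r$. Hence
$$\log(S/\nu)\le2pr+\operatorname{av}\log(1+\Phi/\nu).\tag{3}$$

Next we compute $\Phi$. It is the squared $L^2[0,1]$ norm of $u\mapsto e_1^\top M^{-1}e^{u(J+rI)}e_p$. The functions $e^{i\omega_ju}$, with $\omega_j=\omega+2\pi j$ and $j\in\mathbb Z$, form an orthonormal basis, and
$$\int_0^1e^{-i\omega_ju}e^{u(J+rI)}du=z^{-1}M\big((i\omega_j-r)I-J\big)^{-1}.$$
Since $e_1^\top(aI-J)^{-1}e_p=a^{-p}$, Parseval's identity gives
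$$\Phi(\omega)=\sum_j|i\omega_j-r|^{-2p}\le\sum_j|\omega+2\pi j|^{-2p}.\tag{4}$$

The first inequality in (2) implies $e^{-2s}P_{11}\le\nu(1-e^{-2s})$. It therefore suffices to make the right side of (3) at most $2s$ while keeping
$$B:=\sqrt{\nu(1-e^{-2s})/(2r)}\le5p\,\Psi_p(s).$$

*Case $s\le p$.* Put
$$x=\frac\pi{2p},\qquad r=\frac{s}{p(2p+1)},\qquad \Omega=2(s-pr)\sin x,\qquad \nu=\Omega^{-2p}.$$
By (4) and subadditivity of $\log(1+\cdot)$,
$$\operatorname{av}\log(1+\Phi/\nu)\le\frac1{2\pi}\int_{\mathbb R}\log\big(1+(\Omega/\omega)^{2p}\big)\,d\omega=\frac\Omega{\sin x}=2s-2pr,$$
as required. The function $\log(x/\sin x)$ is convex on $[0,\pi/2]$ and vanishes at $0$, so $(x/\sin x)^p\le\pi/2$. Using $1-e^{-2s}\le2s$,
$$B\le\sqrt{p(2p+1)}\,\Big(1+\frac1{2p}\Big)^p\Big(\frac x{\sin x}\Big)^p\Big(\frac p{\pi s}\Big)^p\le\frac{\pi\sqrt{3e}}2\,p\,\Psi_p(s)\le5p\,\Psi_p(s).$$

*Case $s>p$.* Put $r=1/(5p)$ and $\nu=9\Psi_p(s)^2$. For $|\omega|\le\pi$, (4) gives
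$$\omega^{2p}\Phi(\omega)\le\sum_j\frac{\omega^2}{(\omega+2\pi j)^2}=\frac{(\omega/2)^2}{\sin^2(\omega/2)}\le\frac{\pi^2}4 .$$
Moreover $\operatorname{av}(\nu\omega^{2p})=9e^{2p-2s}/(2p+1)\le3$ and $\operatorname{av}\log(\nu\omega^{2p})=\log9-2s$. By concavity of the logarithm,
$$\operatorname{av}\log(1+\Phi/\nu)\le\log(3+\pi^2/4)-\log9+2s\le2s-\tfrac25=2s-2pr .$$
Finally, $B\le3\sqrt{5p/2}\,\Psi_p(s)\le5p\,\Psi_p(s)$. ∎

### 2.2 The algorithm

Fix $s>0$, take $r,\nu,P$ from Lemma 1, and set $K=Pe_1/P_{11}$. Note that $K_1=1$.

Let $H$ be a finite-dimensional real vector space, and let $T_k:H\to H$ be correction maps. The state is a column $Z_k=(Z_k^1,\dots,Z_k^p)\in H^p$, on which $p\times p$ matrices act in the natural way. One round is
$$y_k=Z_k^1,\qquad y_k^+=T_k(y_k),\qquad Z_{k+1}=F\big(Z_k+K(y_k^+-y_k)\big).\tag{5}$$
The gain $K$ depends only on $p$ and $s$. The prediction costs $O(p^2)$ vector operations.

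Take any inner product on $H$ and any curve $\xi:[0,\infty)\to H$ whose $(p-1)$-th derivative is $\delta$-Lipschitz. For $D\in H^p$ write $\|D\|_{P^{-1}}^2=\sum_i\|(P^{-1/2}D)^i\|^2$. Put
$$\zeta_k=(\xi(k),\xi'(k),\dots,\xi^{(p-1)}(k)),\qquad W_k=\|Z_k-\zeta_k\|^2_{P^{-1}},\qquad\lambda=e^{-2r}.$$

**Lemma 2.** Let $a=y_k-\xi(k)$ and $a^+=y_k^+-\xi(k)$. Then $\|a\|^2\le P_{11}W_k$, and
$$W_{k+1}\le\lambda\Big(W_k+\frac{e^{2s}\|a^+\|^2-\|a\|^2}{P_{11}}\Big)+(1-\lambda)\frac{\delta^2}{2r}.\tag{6}$$

*Proof.* Let $D=Z_k-\zeta_k$ and $D^+=D+K(a^+-a)$. The vector $D-Ka=D^+-Ka^+$ has first entry zero, and $P^{-1}K=e_1/P_{11}$. Hence
$$W_k=\|D-Ka\|^2_{P^{-1}}+\frac{\|a\|^2}{P_{11}},$$
$$\|D^+\|^2_{(P^+)^{-1}}=\|D-Ka\|^2_{P^{-1}}+\Big(\frac1{P_{11}}+\frac1\nu\Big)\|a^+\|^2 .$$
The first identity proves the first claim. By (2), $\|D^+\|^2_{(P^+)^{-1}}$ is at most the bracket in (6).

Taylor's formula gives
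$$Z_{k+1}-\zeta_{k+1}=FD^+-\int_0^1e^{uJ}e_p\,w(u)\,du,\qquad w(u)=\xi^{(p)}(k+1-u),$$
where $\|w\|\le\delta$ almost everywhere. Suppose first that $H=\mathbb R$. For $v\in\mathbb R^p$, Cauchy–Schwarz gives
$$\big(v^\top(Z_{k+1}-\zeta_{k+1})\big)^2\le v^\top(F_rP^+F_r^\top+Q)v\cdot\Big(e^{-2r}\|D^+\|^2_{(P^+)^{-1}}+\int_0^1e^{-2ru}\|w(u)\|^2du\Big).$$
The first factor is $v^\top Pv$, by (1). Taking $v=P^{-1}(Z_{k+1}-\zeta_{k+1})$ shows that $W_{k+1}$ is at most the second factor. For general $H$, sum this bound over an orthonormal basis. The integral is at most $(1-\lambda)\delta^2/(2r)$, which gives (6). ∎

**Proposition 3 (any contraction suffices).** Let $H=\mathbb R^n$ and let $(x^*)^{(p-1)}$ be $\sigma$-Lipschitz. Suppose $\|T_k(y)-x_k^*\|\le e^{-s}\|y-x_k^*\|$ for all $k$ and $y$. Then (5) satisfies, for every $h$, $Z_0$ and $k$,
$$\|y_k^+-x_k^*\|\le e^{-s}\|y_k-x_k^*\|\le5p\,\Psi_p(s)\,\sigma h^p+e^{-s-rk}\sqrt{P_{11}W_0}.$$

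*Proof.* Apply Lemma 2 with $\xi(u)=x^*(uh)$. By induction, (6) gives $W_k\le\lambda^kW_0+\delta^2/(2r)$. Now use $\|a\|^2\le P_{11}W_k$ and (2). ∎

Take $Z_0=0$, $s=s_\tau$, and let $T_k$ be ITEM applied to $f_k$. By (F1), Proposition 3 proves **both upper bounds of Theorem 1**. The proposition also applies to any other contractive corrector, such as a projected or proximal gradient step.

## 3. The upper bound of Theorem 2

To accelerate across rounds, we apply (5) to the whole state of a momentum method. That state contracts in a norm that depends on the unknown Hessian. The algorithm (5) does not refer to any norm, so it does not need the Hessian.

In this section, $C$ denotes constants that depend only on the parameters listed in Theorem 2. They do not depend on $n$, $R$, $k$ or $h\le1$.

### 3.1 The corrector

**Lemma 4.** There are a space $H$, linear maps $\iota:\mathbb R^n\to H$ and $\operatorname{pr}:H\to\mathbb R^n$ with $\operatorname{pr}\iota=I$, a corrector $T$ using $\tau$ gradients, and numbers $s,b>0$ with
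$$b\,\Psi_p(s)\le4.3\sqrt p\;\Psi_p(\tau\theta),\tag{7}$$
such that the following holds. Each symmetric $A$ with $mI\preceq A\preceq LI$ determines an inner-product norm $\|\cdot\|_A$ on $H$, and:

1. $\|\iota x\|_A=\|x\|$ and $\|\operatorname{pr}y\|\le b\|y\|_A$.
2. For a quadratic with Hessian $A$ and minimizer $x^*$, we have $\|T(y)-\iota x^*\|_A\le e^{-s}\|y-\iota x^*\|_A$.
3. $C^{-1}\|y\|\le\|y\|_A\le C\|y\|$ and $\|y\|_{A'}^2\le(1+C\|A-A'\|)\|y\|_A^2$.

*Proof.* *Case $\tau\theta>2p$.* Take $H=\mathbb R^n$ with the Euclidean norm, $\iota=\operatorname{pr}=I$ and $b=1$. Let $T$ be Chebyshev iteration, that is, $\tau$ gradient steps with step sizes $1/\mu_j$, where
$$\mu_j=\frac{L+m}2-\frac{L-m}2\cos\frac{(2j-1)\pi}{2\tau}.$$
Since $(L+m)/(L-m)=\cosh\theta$, we have $\max_{\mu\in[m,L]}\prod_j|1-\mu/\mu_j|=1/\cosh(\tau\theta)$. So property 2 holds with $s=\log\cosh(\tau\theta)\ge\tau\theta-\log2\ge p$. Then $\Psi_p(s)\le2\Psi_p(\tau\theta)$, which gives (7). Properties 1 and 3 are trivial.

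*Case $\tau\theta\le2p$.* Put
$$\varepsilon=\frac1{2p+1},\quad\rho=e^{-(1-\varepsilon)\theta},\quad\eta=\frac{1-\rho^2}{\sqrt{mL}},\quad s=(1-\varepsilon)\tau\theta,\quad b=\varepsilon^{-1/2}.$$
On $(0,2p]$ we have $-d\log\Psi_p(u)/d\log u=\max(p,u)\le2p$. Hence $\Psi_p(s)\le(1-\varepsilon)^{-2p}\Psi_p(\tau\theta)\le e\,\Psi_p(\tau\theta)$. Since $b\le\sqrt{2.5p}$ for $p\ge2$, (7) follows.

Let $H=\mathbb R^n\times\mathbb R^n$, $\iota x=(x,x)$ and $\operatorname{pr}(u,v)=u$. Let $T$ consist of $\tau$ steps of Polyak's heavy-ball iteration [13],
$$(u,v)\mapsto\big(u-\eta\nabla f(u)+\rho^2(u-v),\ u\big).$$
Define
$$\|(u,v)\|_A^2=\langle u,v\rangle+\big\langle(\eta A)^{-1}(u-v),\,u-\rho^2v\big\rangle .$$
Clearly $\|\iota x\|_A=\|x\|$.

Diagonalize $A$. For an eigenvalue $\mu$, define $c$ by $2\rho c=1+\rho^2-\eta\mu$. In the corresponding coordinate the quadratic form equals
$$\frac{(u-\rho cv)^2+\rho^2(1-c^2)v^2}{\eta\mu}=\frac{(\rho v-cu)^2+(1-c^2)u^2}{\eta\mu}.\tag{8}$$
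One step maps the error $(u,v)$ to $(2\rho cu-\rho^2v,\ u)$. Substituting this into the left side of (8) gives $\rho^2$ times the right side. This proves property 2.

Let $\chi=\mu/\sqrt{mL}\in[\kappa^{-1/2},\kappa^{1/2}]$. Then
$$\eta\mu=(1-\rho^2)\chi,\qquad \eta\mu-(1-c^2)=(\rho-c)^2=\frac{(1-\rho^2)^2(\chi-1)^2}{4\rho^2}.$$
Also $(\chi-1)^2/(4\chi)\le(\sqrt\kappa-1)^2/(4\sqrt\kappa)=1/(e^{2\theta}-1)$. Therefore, by convexity of the exponential,
$$\frac{1-c^2}{\eta\mu}=1-(\rho^{-2}-1)\frac{(\chi-1)^2}{4\chi}\ge1-\frac{e^{2(1-\varepsilon)\theta}-1}{e^{2\theta}-1}\ge\varepsilon .$$
So the form (8) is positive definite and at least $\varepsilon u^2$. This proves property 1.

The form (8) is continuous in $\mu\in[m,L]$, so the norms are uniformly equivalent to the Euclidean norm. Together with $\|A^{-1}-A'^{-1}\|\le\|A-A'\|/m^2$, this gives property 3. ∎

### 3.2 Local analysis

Let $f\in\mathcal S$. Run (5) with the $s$ of Lemma 4 and with $T_k$ equal to its corrector applied to $f_k$. Output $x_k=\operatorname{pr}y_k^+$.

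Let $A_k=\nabla^2f_k(x_k^*)$. Since $\|\dot x^*\|\le C_0/m$, we have $\|A_{k+1}-A_k\|\le Ch$. Take $\xi(u)=\iota x^*(uh)$. By property 1, its $(p-1)$-th derivative is $\delta$-Lipschitz in every norm $\|\cdot\|_A$. Define $W_k$ using the norm $\|\cdot\|_{A_k}$.

Each step of $T_k$ is Lipschitz and fixes $\iota x_k^*$. Moreover
$$\|\nabla f_k(x)-A_k(x-x_k^*)\|\le\tfrac{C_1}2\|x-x_k^*\|^2 .$$
Compare the $\tau$ steps with those for the quadratic with Hessian $A_k$ and minimizer $x_k^*$. In the notation of Lemma 2, properties 2 and 3 give
$$\|a^+\|_{A_k}\le e^{-s}\|a\|_{A_k}+C\|a\|_{A_k}^2.\tag{9}$$
Apply Lemma 2 in the norm $\|\cdot\|_{A_k}$, and then change to $\|\cdot\|_{A_{k+1}}$ using property 3. Whenever $W_k\le1$, this yields
$$W_{k+1}\le(1+Ch)\Big[\lambda\big(W_k+CW_k^{3/2}\big)+(1-\lambda)\frac{\delta^2}{2r}\Big].$$

Put $\lambda'=\lambda+(1-\lambda)/10$ and $W_*=\frac{11}9\cdot\frac{\delta^2}{2r}$. Choose $\bar W\in(0,1]$ and then $h_0$ so that, for $h\le h_0$,
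$$(1+Ch)\lambda(1+C\bar W^{1/2})\le\lambda',\qquad1+Ch\le1.1,\qquad W_*\le\bar W .$$
Then $W_k\le\bar W$ implies $W_{k+1}\le\lambda'W_k+(1-\lambda')W_*\le\bar W$. So once $W_k\le\bar W$, any excess of $W_k$ over $W_*$ decays geometrically, uniformly over $\mathcal S$.

By property 1, (9), Lemma 2, (2) and (7), the asymptotic error is then at most
$$\sqrt{11/9}\cdot5p\,b\,\Psi_p(s)\,\delta+C\delta^2\le23.8\,p^{3/2}\Psi_p(\tau\theta)\,\delta+C\delta^2 .$$
After decreasing $h_0$, this is at most $25p^{3/2}\Psi_p(\tau\theta)\delta$.

### 3.3 Starting from an arbitrary point

We use a warm start like that of [1, Remark 3]. From $z_0=0$, take one step $z_{k+1}=z_k-\frac2{L+m}\nabla f_k(z_k)$ per round. Stop at the first round $\bar k$ with $\|\nabla f_{\bar k}(z_{\bar k})\|\le\sqrt h$. Then start (5) with $Z_{\bar k+1}=(\iota z_{\bar k},0,\dots,0)$.

A gradient step contracts by $\gamma_1$, so during the warm start
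$$\|z_k-x_k^*\|\le\gamma_1^kR+\frac{C_0h}{m(1-\gamma_1)}.$$
Decrease $h_0$ so that $LC_0h/(m(1-\gamma_1))\le\sqrt h/2$. Then $\bar k$ is bounded in terms of $R$, $h$ and the class parameters. At the switch, $\|z_{\bar k}-x^*_{\bar k+1}\|\le(\sqrt h+C_0h)/m$.

It remains to bound the other entries of $\zeta_{\bar k+1}$. For any $k$, the Taylor polynomial of degree $p-1$ of $u\mapsto\xi(k+u)-\xi(k)$ has norm at most $C_0h/m+\delta$ on $[0,1]$. Interpolating it at $p$ fixed nodes gives $\|\xi^{(j)}(k)\|\le Ch$ for $1\le j<p$.

Hence $W_{\bar k+1}\le Ch\le\bar W$, after a last decrease of $h_0$ that does not depend on $R$. This proves **the upper bound of Theorem 2**. ∎

## 4. A hard trajectory

Both lower bounds use a resisting oracle, in the sense of Nemirovski and Yudin [14]. We show that each round can shrink the *determinant* of a certain error form by at most a fixed factor. The next lemma converts such a determinant bound into a tracking error. It is a deterministic analogue of reverse water-filling in rate–distortion theory.

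**Lemma 5.** Let $s>0$ and $0<\varepsilon<1$. There is $a=a(p,s,\varepsilon)>0$ with the following property. For every integer $k_0\ge0$ there are integers $k_1>k_0$ and $d\ge1$, and a smooth, nowhere zero curve $\psi:\mathbb R\to\mathbb R^d$, such that:

* $\|\psi^{(j)}\|\le a^{j-p}$ for $0\le j\le p$;
* every $G\succeq0$ with $\det G\ge e^{-2sk_1}$ satisfies
$$\max_{k_0\le k<k_1}\psi(k)^\top G\,\psi(k)\ge(1-\varepsilon)^2\Psi_p(s)^2 .$$

*Proof.* Let $\alpha=\min(1,s/p)$, and choose $0<a<\pi\alpha$ with $e^{-pa/(\pi\alpha)}>1-\varepsilon$. For a large integer $N$ put
$$k_1=k_0+N,\qquad d=2\lfloor\alpha N/2\rfloor,\qquad\omega_i=(2i-1)\pi/N\quad(1\le i\le d/2).$$
Define
$$\phi(u)=\sqrt{2/d}\,\big(\cos\omega_iu,\ \sin\omega_iu\big)_{i\le d/2},\qquad D=\operatorname{diag}\big(\max(\omega_i,a)^{-p}I_2\big)_{i\le d/2},$$
and $\psi=D\phi$. The derivative bounds follow from $\omega_i^j\max(\omega_i,a)^{-p}\le a^{j-p}$.

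Discrete Fourier orthogonality gives $\frac1N\sum_{k=k_0}^{k_1-1}\phi(k)\phi(k)^\top=I/d$. By the inequality of arithmetic and geometric means,
$$\frac1N\sum_{k=k_0}^{k_1-1}\psi(k)^\top G\,\psi(k)=\frac{\operatorname{tr}(DGD)}d\ge\Big((\det D)^{1/d}e^{-sk_1/d}\Big)^2 .$$
As $N\to\infty$, we have $k_1/d\to1/\alpha$ and
$$(\det D)^{1/d}\to\exp\Big(-\frac p{\pi\alpha}\int_0^{\pi\alpha}\log\max(\omega,a)\,d\omega\Big)=\Big(\frac e{\pi\alpha}\Big)^pe^{-pa/(\pi\alpha)} .$$
So $(\det D)^{1/d}e^{-sk_1/d}$ tends to $\Psi_p(s)e^{-pa/(\pi\alpha)}>(1-\varepsilon)\Psi_p(s)$. Take $N$ large enough. ∎

In both constructions below, $x^*(t)$ is the image of $\delta\psi(t/h)$ under a linear isometry. Thus $\|(x^*)^{(j)}\|\le\sigma(h/a)^{p-j}$ for $0\le j\le p$. This gives the required bound on the $p$-th derivative, and a value of $R$ that does not depend on $k_0$.

To bound $\mathcal E$ from below, it therefore suffices to find, for each method and each $k_0$, an instance with a large error in some round $k\ge k_0$. We may assume that the method makes exactly $\tau$ queries per round. The dimension $n$ is fixed in advance, large enough in terms of $d$ and $\tau k_1$ for all the orthogonal choices below.

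## 5. The lower bound of Theorem 2

The key step is a lower bound for solving one linear system with many right-hand sides. Let $c=(\sqrt L+\sqrt m)^2/4$, so that $c(1-q)^2=m$ and $c(1+q)^2=L$. Identify $\mathbb R^d$ with a subspace $V\subset\mathbb R^n$.

**Lemma 6.** Suppose a deterministic algorithm adaptively requests $M$ products $Ay_1,\dots,Ay_M$ and produces $k_1$ output vectors. If $n$ is large enough in terms of $d,M,k_1$, then there are a symmetric $A$ with $mI\preceq A\preceq LI$ and a $d\times d$ matrix $G\succeq0$ such that
$$\det G\ge q^{2M}$$
and, for all $\beta\in V$ and each output $o$,
$$\|cA^{-1}\beta\|^2=\frac{\|\beta\|^2}{1-q^2},\qquad\|o-cA^{-1}\beta\|^2\ge\frac{q^2}{1-q^2}\,\beta^\top G\beta .$$

*Proof.* **Answering the queries.** On receiving $y_j$, choose a unit vector $v_j\perp v_1,\dots,v_{j-1}$ with $y_j\in\operatorname{span}(v_1,\dots,v_j)$. Then choose a unit vector $u_j$ orthogonal to $V$, to $u_1,\dots,u_{j-1}$ and to $v_1,\dots,v_j$. Answer
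$$c\Big[(1+q^2)y_j-q\sum_{i\le j}\big(\langle v_i,y_j\rangle u_i+\langle u_i,y_j\rangle v_i\big)\Big].\tag{10}$$

**Defining $A$.** After the run, let $\mathcal K$ be the span of $V$, all $u_i$ and $v_i$, and all outputs. Let $\mathcal K_0=\operatorname{span}(v_1,\dots,v_M)$, and let $\mathcal K_1$ be its orthogonal complement in $\mathcal K$. Choose $\mathcal K_2\subset\mathcal K^\perp$ with $\dim\mathcal K_2=\dim\mathcal K_1$.

Let $\Pi_i$ be the orthogonal projection onto $\mathcal K_i$. Let $\Gamma$ map $\mathcal K_1$ isometrically onto $\mathcal K_2$ and vanish on $\mathcal K_1^\perp$. Put
$$U_0=\sum_{i=1}^Mu_iv_i^\top,\qquad U=U_0+\sqrt{1-q^2}\,\Gamma+q\Pi_2,\qquad A=c\big[(1+q^2)I-q(U+U^\top)\big].$$
For every $x$, Cauchy–Schwarz gives
$$\|Ux\|^2=\|\Pi_0x\|^2+\|\sqrt{1-q^2}\,\Gamma x+q\Pi_2x\|^2\le\sum_{i=0}^2\|\Pi_ix\|^2\le\|x\|^2 .$$
Hence $mI\preceq A\preceq LI$.

On $\mathcal K_0$ we have $U=U_0$ and $U^\top=U_0^\top$. Also $y_j\perp u_i,v_i$ for $i>j$. So $Ay_j$ equals (10), and all answers are consistent with $A$. The range of $U$ is orthogonal to $V$, so $U^\top\beta=0$ for $\beta\in V$.

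**Solving the system.** Define matrices $B$ and $\Lambda$ by $(B\beta)_i=\langle v_i,\beta\rangle$ and $\Lambda_{ij}=\langle v_i,u_j\rangle$. By construction, $\Lambda$ is strictly lower triangular. Bessel's inequality gives
$$BB^\top+\Lambda\Lambda^\top\preceq I.\tag{11}$$
Given $\beta\in V$, put
$$\alpha=(I-q\Lambda)^{-1}B\beta,\qquad z=\beta+q\sum_j\alpha_ju_j\in\mathcal K,\qquad x=z+\frac q{\sqrt{1-q^2}}\,\Gamma z .$$
Then $\langle v_i,z\rangle=\alpha_i$, so $z=\beta+qU_0z$. Direct computation gives
$$Ux=U_0z+\frac{\Gamma z}{\sqrt{1-q^2}},\qquad x-qUx=\beta,\qquad U^\top Ux=x .$$
It follows that $U^\top x=qx$, and therefore $Ax=c(x-qUx)=c\beta$.

Since $Ux\perp\beta$ and $\|Ux\|=\|x\|$, we get $\|x\|^2=\|\beta\|^2/(1-q^2)$. Every output lies in $\mathcal K$, so
$$\|o-x\|^2\ge\frac{q^2}{1-q^2}\|\Pi_1z\|^2 .$$
Here
$$\|\Pi_1z\|^2=\|z\|^2-\|\alpha\|^2=\|\beta\|^2-(1-q^2)\|\alpha\|^2=\beta^\top G\beta,$$
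where $G=I-(1-q^2)B^\top(I-q\Lambda)^{-\top}(I-q\Lambda)^{-1}B$. In particular $G\succeq0$.

**The determinant.** By Sylvester's determinant identity and $\det(I-q\Lambda)=1$,
$$\det G=\det\big[(I-q\Lambda)(I-q\Lambda)^\top-(1-q^2)BB^\top\big].$$
By (11), the matrix in brackets dominates
$$(I-q\Lambda)(I-q\Lambda)^\top-(1-q^2)(I-\Lambda\Lambda^\top)=(qI-\Lambda)(qI-\Lambda)^\top .$$
The last matrix is positive definite with determinant $q^{2M}$. ∎

Now take $\psi$ from Lemma 5 with $s=\tau\theta$ and $\varepsilon=1/2$. Consider
$$f(x;t)=\tfrac12x^\top Ax-c\langle\beta(t),x\rangle,\qquad\beta(t)=\delta\sqrt{1-q^2}\;\psi(t/h).$$
The curve $\beta$ is fixed in advance. Hence the value, the gradient and $\nabla_{tx}f$ at $(y,t)$, for any $t$, can be computed from the single product $Ay$. The first $k_1$ rounds of any method therefore form an algorithm as in Lemma 6, with $M=\tau k_1$. Let $A$ and $G$ be given by that lemma.

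The minimizer $x^*(t)=cA^{-1}\beta(t)$ is an isometric image of $\delta\psi(t/h)$. The Hessian is constant. Since $p\ge2$,
$$\|\nabla_{tx}f\|\le c\sigma(h/a)^{p-1}\le C_0$$
for all $h$ below a threshold that does not depend on $k_0$. So $f\in\mathcal S$.

For $k<k_1$, Lemma 6 gives
$$\|x_k-x_k^*\|^2\ge q^2\delta^2\,\psi(k)^\top G\,\psi(k),\qquad\det G\ge e^{-2\tau\theta k_1}.$$
By Lemma 5, some round $k\ge k_0$ has error at least $\frac q2\Psi_p(\tau\theta)\delta$. This completes the proof of **Theorem 2**. ∎

## 6. The lower bound of Theorem 1

Write $\gamma=\gamma_\tau$. Let $g$ be as in (F2). Its minimizer is $w=(w',\gamma)$ with $w'\in\mathbb R^\tau$ and $\|w'\|^2=1-\gamma^2$. Take $\psi$ from Lemma 5 with $s=s_\tau$ and any $\varepsilon\in(0,1)$.

**The trajectory.** Define $d\times d$ matrices by $Y_0=I$ and
$$n_k=\frac{Y_k\psi(k)}{\|Y_k\psi(k)\|},\qquad Y_{k+1}=\big(I-(1-\gamma)n_kn_k^\top\big)Y_k\qquad(0\le k<k_1).$$
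Then $\det Y_k=\gamma^k$, so each $n_k$ is well defined. Also $Y_{k+1}\psi(k)=\gamma Y_k\psi(k)$, and for all $v$,
$$\|Y_kv\|^2=(1-\gamma^2)\langle n_k,Y_kv\rangle^2+\|Y_{k+1}v\|^2.\tag{12}$$

Define $X:\mathbb R^d\to(\mathbb R^\tau)^{k_1}\times\mathbb R^d$ by
$$Xv=\big(\langle n_0,Y_0v\rangle w',\ \dots,\ \langle n_{k_1-1},Y_{k_1-1}v\rangle w',\ Y_{k_1}v\big),$$
and number the blocks $0,\dots,k_1$. By (12), the part of $Xv$ in blocks $k,\dots,k_1$ has norm $\|Y_kv\|$. In particular, $X$ is an isometry.

For $k<k_1$ put $\ell_k=\delta\|Y_k\psi(k)\|$. The point $\delta X\psi(k)$ consists of three parts:

* a vector $o_k$ in the blocks before $k$;
* the vector $\ell_kw'$ in block $k$;
* a vector $\gamma\ell_kb_k$ in the later blocks, where $\|b_k\|=1$.

Let $S_k$ be the isometry from $\mathbb R^{\tau+1}$ that sends $e_1,\dots,e_\tau$ to the coordinate vectors of block $k$ and sends $e_{\tau+1}$ to $b_k$. Then $\delta X\psi(k)=o_k+\ell_kS_kw$ and $S_k^\top o_k=0$.

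**The objectives.** Let $\tilde g=g-\frac m2\|\cdot\|^2$, which is convex with $(L-m)$-Lipschitz gradient. Put
$$\varphi_k(x)=\ell_k^2\,\tilde g(S_k^\top x/\ell_k)-m\langle o_k,x\rangle .$$
The function $\frac m2\|x\|^2+\varphi_k(x)$ is $m$-strongly convex with $L$-Lipschitz gradient, and its minimizer is $\delta X\psi(k)$. By (F2), for $\tau k<j\le\tau(k+1)$:

> (∗) If $x$ is supported on the first $j-1$ coordinates, then $\nabla\varphi_k(x)$ is supported on the first $j$ coordinates.

For an $n\times(\tau k_1+d)$ matrix $O$ with orthonormal columns, set $x^*(t)=\delta OX\psi(t/h)$ and
$$f(x;kh)=\tfrac m2\|x\|^2+\varphi_k(O^\top x)\qquad(0\le k<k_1).$$
At all other times let $f(x;t)=\frac m2\|x-x^*(t)\|^2$. Then $f\in\mathcal G$.

**Choosing $O$.** Choose column $j\le\tau k_1$ just after the method makes its $j$-th query $y_j$. Take it orthogonal to all earlier columns and to all queries and outputs so far. Choose the last $d$ columns in the same way after the output of round $k_1-1$.

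Then $O^\top y_j$ is supported on the first $j-1$ coordinates and is determined by the columns already chosen. By (∗), the value and the gradient $my_j+O\nabla\varphi_k(O^\top y_j)$ depend only on the first $j$ columns. So every answer can be given when it is requested, and it agrees with the final $f$.

**The error.** The output $x_k$ is orthogonal to all columns belonging to blocks after $k$. With (12), this gives
$$\|x_k-x_k^*\|\ge\delta\|Y_{k+1}\psi(k)\|\ge\delta\|Y_{k_1}\psi(k)\| .$$
The matrix $G=Y_{k_1}^\top Y_{k_1}$ has determinant $e^{-2s_\tau k_1}$. By Lemma 5, some round $k\ge k_0$ has error at least $(1-\varepsilon)\Psi_p(s_\tau)\delta$.

An output produced before the queries of round $k$ is also orthogonal to the columns of block $k$. Its error is therefore at least $\delta\|Y_k\psi(k)\|=\gamma^{-1}\delta\|Y_{k+1}\psi(k)\|$, which gives the extra factor $1/\gamma_\tau$.

Letting $\varepsilon\to0$ completes the proof of **Theorem 1**. ∎
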